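\documentclass[oneside,notitlepage,12pt]{article}

\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{tw}{Theorem}[section]
\newtheorem{wn}[tw]{Corollary}
\newtheorem{lm}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}

\newcommand{\fra}{Fra\"iss\'e}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\FSym}{\operatorname{FSym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\dep}{\operatorname{depth}}
\newcommand{\K}{\mathcal K}
\newcommand{\Ef}{\mathcal F}
\newcommand{\U}{\mathbb U}
\newcommand{\bB}{\mathbb B}
\newcommand{\subs}{\subseteq}

\title{The subgroups of non-universal automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kubi\'s and Shelah found a \fra\ limit in a finite relational signature whose automorphism group contains all finite groups and yet is not universal. We determine exactly which classes of groups can replace the finite groups in this theorem. They are the classes on which a numerical invariant, which we call \emph{depth}, is bounded. One such class consists of all totally disconnected locally compact Polish groups. On the other hand, there is a single group, itself containing no copy of $S_\infty$, whose presence forces universality.

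Our first construction, the \emph{framed models}, gives a strictly increasing sequence of non-universal automorphism groups which absorbs every non-universal automorphism group of an $\omega$-categorical \fra\ limit. The underlying structures are uniformly homogeneous. Our second construction, the \emph{non-split covers}, shows that binary relations suffice to realize the same classes of groups.
\end{abstract}

\tableofcontents

\section{Introduction}

A countable homogeneous structure contains a copy of every countable structure built from the same finite pieces. One expects its automorphism group to be equally rich and to contain the automorphism groups of all these structures. This is often true, but not always. Our purpose is to find out precisely how large the automorphism group can be when it is false.

\paragraph{}
For a \fra\ class $\Ef$ with limit $U$, write $\sigma\Ef$ for the class of unions of countable chains in $\Ef$. The group $\aut(U)$ is called \emph{universal} if it contains an abstract copy of $\aut(M)$ for each $M\in\sigma\Ef$. Universality follows from the existence of a stationary independence relation~\cite{Muller} or of a Kat\v etov functor~\cite{KM}, and Jaligot~\cite{Jaligot} asked whether it always holds. The first relational counterexamples are due to Kubi\'s and Shelah~\cite{KS}. Their Theorem~1 gives, in a finite signature, a non-universal automorphism group containing all finite groups. Kwiatkowska, Sullivan and Winkel~\cite{KSW} later found transitive and primitive counterexamples, such as the generic oriented graphs without anticliques of a given size $\geq3$. Sullivan and Winkel~\cite{SW} showed that a group may be universal even though the embeddings cannot be obtained by extending automorphisms.

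The limit $U$ is \emph{uniformly homogeneous} if for each finite $A\subs U$ there is a homomorphism $\aut(A)\to\aut(U)$ sending every automorphism to one of its extensions; see \cite{KS} and \cite[Proposition~1.1]{KK}. The example behind Theorem~1 of~\cite{KS} lacks this property, and we know of no earlier counterexample that has it. We prove:

\begin{thm}\label{ThmOne}
There is a uniformly homogeneous \fra\ limit in a finite relational signature whose automorphism group is $3$-transitive and not universal, although it contains, as closed subgroups, all countable groups, all totally disconnected locally compact Polish groups, and all countable products of such groups.
\end{thm}

This is the first case of a complete description. By a \emph{non-archimedean group} we mean a topological group isomorphic to a subgroup of $S_\infty$, closed or not. In Section~\ref{SecDepth} we assign to each such group its \emph{depth}, an element of $\omega\cup\{\infty\}$. Roughly speaking, the depth counts how many times one has to choose names for pairs in order to destroy the symmetry of finite sets.

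\begin{thm}\label{ThmTwo}
There are \fra\ limits $\U_1,\U_2,\dots$ in finite relational signatures such that the groups $G_n=\aut(\U_n)$ have the following properties.
\begin{enumerate}[itemsep=0pt,label=\rm(\alph*)]
\item $\U_n$ is uniformly homogeneous, and $G_n$ is $(2^n+1)$-transitive and not universal.
\item A non-archimedean group embeds topologically into $G_n$ if and only if its depth is at most $n$.
\item $G_n$ embeds topologically into $G_{n+1}$, while $G_{n+1}$ does not embed into $G_n$ even abstractly.
\item If $M$ is a countable $\omega$-categorical structure, then either $S_\infty$ embeds into $\aut(M)$, or $\aut(M)$ embeds topologically into some $G_n$. In particular, every non-universal automorphism group of a \fra\ limit in a finite relational signature embeds into some $G_n$.
\end{enumerate}
\end{thm}

An automorphism group containing $S_\infty$ is universal. One might hope that this is the only obstacle, so that every closed subgroup of $S_\infty$ with no copy of $S_\infty$ could be put into a counterexample. This is false. Indeed, in Theorem~\ref{ThmOne} the locally compact groups cannot be replaced by the non-archimedean \emph{cli} groups, that is, those having a compatible complete left-invariant metric.

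\begin{thm}\label{ThmThree}
There is a non-archimedean cli Polish group $L$ which has no subgroup isomorphic to $S_\infty$ and satisfies the following. If $M$ is a countable $\omega$-categorical structure and $L$ embeds abstractly into $\aut(M)$, then so does $S_\infty$.
\end{thm}

The last result is the optimal form of the theorem of Kubi\'s and Shelah.

\begin{thm}\label{ThmFour}
For a class $\mathcal H$ of non-archimedean groups, the following are equivalent.
\begin{enumerate}[itemsep=0pt,label=\rm(\roman*)]
\item Some $\omega$-categorical \fra\ limit has a non-universal automorphism group into which all members of $\mathcal H$ embed topologically.
\item The same holds for a uniformly homogeneous \fra\ limit in a finite relational signature.
\item The same holds for a \fra\ limit whose signature consists of finitely many binary relation symbols.
\item The depths of the members of $\mathcal H$ have a finite upper bound.
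\end{enumerate}
The equivalence remains true for abstract groups and abstract embeddings, if the depth of an abstract group is understood as the least depth of a non-archimedean group topology on it ($\infty$ if there is none).
\end{thm}

The arity in (iii) cannot be lowered, since in a unary signature the automorphism group is a product of symmetric groups and is universal. Our signatures grow with the bound in (iv). We do not know whether a fixed finite signature suffices, nor whether (ii) and (iii) can always be witnessed by the same structure.

\section{Preliminaries}

Our reference for \fra\ theory and $\omega$-categoricity is~\cite{Hodges}. Signatures are countable, relational models may be empty, and finite structures count as $\omega$-categorical. Thus every \fra\ limit in a finite relational signature is $\omega$-categorical. If $\Ef$ is a relational \fra\ class, then $X\in\sigma\Ef$ is its limit precisely when it has the \emph{extension property}: for every finite $A\subs X$, each $A\cup\{c\}\in\Ef$ embeds into $X$ over $A$.

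We identify $m$ with $\{0,\dots,m-1\}$ and put $S_m=\Sym(m)$, $S_\infty=\Sym(\omega)$. The group of finitely supported permutations of a set $D$ is $\FSym(D)$, and $\Alt(D)$ is its subgroup of even permutations. The stabilizer of a point $x$ in a group $H$ is $H_x$. An action of a topological group on a set is \emph{continuous} if all stabilizers are open.

\subsection{Two facts from group theory}

The first fact is a variation on an argument of Dixon, Neumann and Thomas~\cite{DNT}.

\begin{lm}\label{LmIndex}
A subgroup $N$ of countable index in a product of groups $\prod_{i\in\omega}K_i$ contains the commutator subgroup $[K_i,K_i]$ for all but finitely many $i$.
\end{lm}

\begin{proof}
For $J\subs\omega$ let $N_J=N\cap\prod_{i\in J}K_i$. Call $i\in J$ \emph{good for $J$} if $N_J$ projects onto $K_i$. All but finitely many $i\in J$ are good for $J$. Otherwise the product of the projections of $N_J$, and hence $N_J$ itself, would have uncountable index in $\prod_{i\in J}K_i$.

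Suppose that $\{i:[K_i,K_i]\not\subs N\}$ is infinite and split it into infinite sets $J_0,J_1,\dots$. Pick in each $J_b$ an index good for $J_b$, and let $J$ be the set of chosen indices. Some $i\in J$ is good for $J$; say $J\cap J_b=\{i\}$. Commutators of elements of $N_J$ with elements of $N_{J_b}$ lie in $K_i$, and every commutator of $K_i$ arises in this way. So $[K_i,K_i]\subs N$, a contradiction.
\end{proof}

An epimorphism $\theta\colon\Gamma\to S$ \emph{splits over} $P\leq S$ if there is a homomorphism $\sigma\colon P\to\Gamma$, called a section, with $\theta\sigma=\mathrm{id}_P$. The second fact is needed only in Section~\ref{SecCovers}. It rests on a theorem of Herfort and Ribes~\cite{HR}: \emph{every finite subgroup of a free profinite product of finitely many profinite groups is conjugate to a subgroup of one of the factors.}

\begin{lm}\label{LmGamma}
For each $m\geq3$ there are a finite group $\Gamma$ and an epimorphism $\theta\colon\Gamma\to S_m$ which splits over every proper subgroup of $S_m$, but not over $S_m$.
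\end{lm}

\begin{proof}
Let $\Phi$ be the free profinite product of the proper subgroups of $S_m$, and let $\Phi\to S_m$ be the natural epimorphism. For each open normal subgroup $N$ of $\Phi$ contained in its kernel, $\Phi/N\to S_m$ splits over all proper subgroups. The sets of sections $S_m\to\Phi/N$ form an inverse system of finite sets. If all of them were nonempty, we would obtain a section $S_m\to\Phi$. This contradicts the theorem just quoted, because every factor has fewer than $m!$ elements.
\end{proof}

\subsection{Towers and frames}

A \emph{tower} of height $n$ is a sequence $X=(X_0,\dots,X_n)$ of countable sets, regarded as disjoint, together with maps
$$\partial\colon X_{k+1}\to X_k\times X_k\qquad(k<n).$$
One may think of $z$ as one of many names for the pair $\partial z$. The tower is \emph{full} if these maps are onto. A \emph{morphism} of towers preserves the levels and commutes with $\partial$. Groups always act on towers by automorphisms.

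Given a set $A$ of \emph{letters}, define the sets of \emph{words} of level $k$ by
$$\Omega_0(A)=A,\qquad \Omega_{k+1}(A)=\{(v,w): v,w\in\Omega_k(A),\ v\neq w\}.$$
The group $\Sym(A)$ acts on words letter by letter. Put
$$m_n=2^n+2.$$
We write $m$ for $m_n$ when $n$ is fixed. The sets $\Omega_0(m),\dots,\Omega_n(m)$ form a tower, with $\partial$ the inclusion. A \emph{frame} in a tower $X$ of height $n$ is a morphism $f$ from this tower of words to $X$ which is one-to-one on letters. It is then one-to-one on every level. The group $S_m$ acts freely on frames from the right, by $f\pi=f\circ\pi$.

Suppose that a group $H$ acts on $X$. A frame $f$ is \emph{symmetric} if for each $\pi\in S_m$ there is $h\in H$ with $hf=f\pi$. A symmetric frame $f$ has the following properties.
\begin{enumerate}[itemsep=0pt]
\item[(F1)] The points $f(0),\dots,f(m-1)$ lie in a single $H$-orbit.
\item[(F2)] If $\lambda$ is an $H$-equivariant morphism, then $\lambda f$ is either constant on letters or a symmetric frame.
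\item[(F3)] Each $f(w)$ is fixed by some $h\neq1$.
\end{enumerate}
The first two hold because $S_m$ is $2$-transitive. For (F3), note that $w$ involves at most $2^n$ letters, so it is fixed by a transposition $\pi$, and take $h$ with $hf=f\pi$.

\section{Depth}\label{SecDepth}

Let $H$ be a non-archimedean group. A tower $X$ with an action of $H$ is \emph{skew} if it is full, the action is continuous, and there are no symmetric frames. It is \emph{fine} if the groups $H_x$ with $x\in X_0$ form a neighbourhood base at $1$. The \emph{depth} of $H$ is the least height of a fine skew $H$-tower, or $\infty$ if there is no such tower.

A skew tower of height $n$ remains skew after adding the level $X_n\times X_n$, because symmetric frames restrict to symmetric frames. So fine skew towers exist in every finite height $\geq\dep H$.

\begin{lm}\label{LmSubbase}
Suppose we are given countably many skew $H$-towers of height $n$, and the stabilizers of their points of level $0$ form a neighbourhood subbase at $1$. Then $\dep H\leq n$.
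\end{lm}

\begin{proof}
By (F2), a levelwise product of finitely many skew towers is skew. Take the disjoint union of all finite products of the given towers, with repeated factors allowed. Make it full by adding, successively for $k=0,\dots,n-1$, one element with $\partial$-value $(s,t)$ for each pair $s,t$ of level $k$ that does not lie in a single summand. The result is a fine full tower with a continuous action. By (F1) and induction on the level, a symmetric frame would lie in a single summand. So there is none.
\end{proof}

\begin{prop}\label{PropClosure}
For non-archimedean groups the following hold.
\begin{enumerate}[itemsep=0pt,label=\rm(\alph*)]
\item If $V\leq H$, then $\dep V\leq\dep H$.
\item Countable discrete groups have depth $0$.
\item A countable product of groups of depth $\leq n$ has depth $\leq n$.
\item If $V$ is an open subgroup of $H$, then $\dep H\leq\dep V+1$.
\end{enumerate}
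\end{prop}

\begin{proof}
For (a), restrict the action. For (b), use the regular action and (F3). For (c), apply Lemma~\ref{LmSubbase} to fine skew towers of the factors.

We prove (d). Let $Z$ be a fine skew $V$-tower of height $n$. Let $Y=H\times_VZ$ be the induced $H$-tower, with its projection $p\colon Y\to H/V$. The fibres of $p$ are the translates of $Z$. Each of them is a full tower containing no frame symmetric for $H$, and the stabilizers of its points of level $0$ form a neighbourhood base at $1$ in $H$. Define
\begin{align*}
X_0&=Y_0,\\
X_1&=\{(s,t,y)\in Y_0^3: p(y)=p(s),\ H_y\leq H_t\},\\
X_{k+1}&=\{(s,t,y)\in X_k^2\times Y_k: \text{if } p\lambda(s)=p\lambda(t) \text{ then } \partial y=(\lambda(s),\lambda(t))\}
\end{align*}
for $1\leq k\leq n$, where $\lambda(s,t,y)=y$. With $\partial(s,t,y)=(s,t)$, this is a fine full tower of height $n+1$ on which $H$ acts continuously.

Suppose that $f$ is a symmetric frame in $X$. Fix a letter $*\in m_{n+1}\setminus m_n$. For a word $w$ over $m_n$ of level $\leq n$, let $w^*$ be obtained by replacing each letter $a$ with $(*,a)$, and put $g(w)=\lambda f(w^*)$. By induction on the level, $g$ is a morphism into the fibre of $p$ containing $f(*)$. Given $\pi\in S_{m_n}$, extend it by the identity and choose $h$ with $hf=f\pi$. Then $hg=g\pi$. If $\pi$ is the transposition $(a\ b)$, then $h$ moves $f(a)$, so it moves $g(a)$ by the definition of $X_1$. Hence $g(a)\neq g(b)$. Thus $g$ is a symmetric frame in a fibre of $p$, a contradiction.
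\end{proof}

By van Dantzig's theorem, a totally disconnected locally compact Polish group has an open subgroup that embeds topologically into a countable product of finite groups. Hence:

\begin{wn}\label{CorLC}
Every countable product of totally disconnected locally compact Polish groups has depth at most $1$.
\end{wn}

\subsection{Groups of large depth}

Fix $n\geq0$ and let $m=m_n$. Define groups $\Lambda_j\leq\Sym(\Delta_j)$ as follows. Let $\Delta_0$ have $2m$ elements, let $\Lambda_0=\Sym(\Delta_0)$, and put
$$\Delta_{j+1}=\omega\times\Delta_j,\qquad \Lambda_{j+1}=\FSym(\Delta_{j+1})\cdot\Lambda_j^\omega,$$
where the $i$th factor of $\Lambda_j^\omega$ acts on $\{i\}\times\Delta_j$. We topologize $\Lambda_{j+1}$ by declaring $\Lambda_j^\omega$, with the product topology, to be open. Inductively, $\Lambda_j^\omega$ acts continuously on $\Delta_{j+1}$, so every finitely supported permutation centralizes an open subgroup of it. Therefore we do get a group topology, and the action of $\Lambda_{j+1}$ is continuous.

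Each $\Lambda_j$ is a non-archimedean cli Polish group. Indeed, these properties pass to countable products, the index of $\Lambda_j^\omega$ in $\Lambda_{j+1}$ is countable, and a left Cauchy sequence eventually stays in one left coset of an open subgroup. By Proposition~\ref{PropClosure}, $\dep\Lambda_j\leq j$. Put
$$L_n=\Lambda_{n+1},\qquad\Delta=\Delta_{n+1}.$$

\begin{prop}\label{PropFrame}
Let $L_n$ act, not necessarily continuously, on a full tower $X$ of height $n$. Assume that $\Alt(\Delta)$ moves some point of $X_0$. Then there are a frame $f$ in $X$ and a homomorphism $\rho\colon S_m\to L_n$ such that $\rho(\pi)f=f\pi$ for all $\pi\in S_m$.
\end{prop}

\begin{proof}
A \emph{block of rank $i$} is a set $\{\nu\}\times\Delta_i\subs\Delta$ with $\nu\in\omega^{n+1-i}$. If $D$ is a block of rank $i+1$, then $L_n$ contains the full product of the copies of $\Lambda_i$ acting on the blocks of rank $i$ inside $D$. So Lemma~\ref{LmIndex} gives:
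\begin{enumerate}
\item[$(\star)$] If $D$ is a block of rank $i+1$, then each element of $X$ is fixed by $\Alt(D')$ for all but finitely many blocks $D'\subs D$ of rank $i$.
\end{enumerate}

Take $x\in X_0$ not fixed by $\Alt(\Delta)$. By $(\star)$, there is a block $D_0$ of rank $n$ such that $\Alt(D_0)$ fixes $x$. The groups $\Alt(D_0\cup\{a\})$ with $a\notin D_0$ generate $\Alt(\Delta)$, so we can fix $a$ such that $\Alt(D_0\cup\{a\})$ does not fix $x$. The stabilizer of $x$ in this group is then its maximal subgroup $\Alt(D_0)$.

Choose a set $B=\{b_{i,e}:i<m,\ e<2\}\subs D_0\cup\{a\}$ of size $2m$ with $b_{0,0}=a$. Let $\rho(\pi)$ send $b_{i,e}$ to $b_{\pi(i),e}$ and fix all other points. This permutation is even, and it fixes $x$ if and only if $\pi(0)=0$. Hence $f(\pi(0))=\rho(\pi)x$ defines an equivariant injection $f\colon m\to X_0$.

For a word $w$, let $B^w$ consist of those $b_{i,e}$ for which $i$ does not occur in $w$. We extend $f$ level by level to an equivariant morphism, maintaining the following condition.
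\begin{enumerate}
\item[$(\mathrm I_k)$] There are a block $D_k$ of rank $n-k$ and a cofinite set $E_k\subs D_k$ disjoint from $B$, such that $\Alt(E_k\cup B^w)$ fixes $f(w)$ for every $w\in\Omega_k(m)$.
\end{enumerate}
By equivariance, it is enough to check this for one word in each $S_m$-orbit. For $k=0$ take $E_0=D_0\setminus B$ and the word $0$.

Assume $(\mathrm I_k)$, where $k<n$. Let $w=(v,v')$ range over representatives of the $S_m$-orbits on $\Omega_{k+1}(m)$. By fullness, choose $z_w$ with $\partial z_w=(f(v),f(v'))$. By $(\star)$, there is a block $D_{k+1}\subs E_k$ of rank $n-k-1$ such that $\Alt(D_{k+1})$ fixes all the finitely many $z_w$. Choose an injection $\iota\colon B\to D_{k+1}$ and put
$$E_{k+1}=D_{k+1}\setminus\iota[B],\qquad h_w=\prod_{b\in B^w}(b\ \ \iota(b)),\qquad f(w)=h_wz_w.$$
As $|B^w|$ is even, $h_w\in\Alt(E_k\cup B^w)$. Since $B^w=B^v\cap B^{v'}$, condition $(\mathrm I_k)$ shows that $h_w$ fixes $f(v)$ and $f(v')$. Hence $\partial f(w)=(f(v),f(v'))$.

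Furthermore, $f(w)$ is fixed by $\Alt(h_w[D_{k+1}])$, which contains $\Alt(E_{k+1}\cup B^w)$. In particular, if $\pi w=w$, then $\rho(\pi)\in\Alt(B^w)$ fixes $f(w)$. So the formula $f(\pi w)=\rho(\pi)f(w)$ is unambiguous. It extends $f$ to level $k+1$, and $(\mathrm I_{k+1})$ holds.
\end{proof}

A group acts faithfully on level $0$ of a fine tower, and each $L_n$ embeds into $S_\infty$. We conclude:

\begin{wn}\label{CorLarge}
The group $L_n$ has depth $n+1$ and does not embed abstractly into any group of depth $\leq n$. No group of finite depth contains an abstract copy of $S_\infty$.
\end{wn}

\section{Framed models}

We now build a \fra\ class whose limit carries a generic skew tower. Fix $n\geq1$ and let $m=m_n$. Put $\ell_0=1$ and $\ell_{k+1}=2\ell_k+m$. The signature has a relation symbol $W_k$ of arity $\ell_k$ for each $1\leq k\leq n$, and one more relation symbol $R$. In a model $X$ we put $W_0=X$. The first axiom is:
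\begin{enumerate}
\item[(K1)] Every tuple in $W_{k+1}$ has the form $(s,t,u)$, where $s,t\in W_k$ and $u$ consists of $m$ distinct points.
\end{enumerate}
Setting $\partial(s,t,u)=(s,t)$, we obtain a tower $W(X)=(W_0,\dots,W_n)$. After fixing an enumeration of the words, we may view a frame in $W(X)$ as a tuple of points of $X$ of length $\sum_{k\leq n}\ell_k|\Omega_k(m)|$. This number is the arity of $R$. The second axiom is:
\begin{enumerate}
\item[(K2)] $R$ consists of frames, and for each frame $f$ the set $\{\pi\in S_m:f\pi\in R\}$ is neither empty nor equal to $S_m$.
\end{enumerate}
A \emph{framed model} is a countable model of (K1) and (K2). Let $\K_n$ be the class of finite framed models. Both axioms are universal, so $\K_n$ is hereditary and $\sigma\K_n$ is the class of all framed models.

\begin{lm}\label{LmComplete}
Let a group $H$ act on a countable set with invariant relations $W_1,\dots,W_n$ satisfying {\rm(K1)}. Let $\mathcal E$ be a set of frames which is invariant under $H$ and $S_m$ and contains all symmetric frames. Suppose that an $H$-invariant set $R_0\subs\mathcal E$ satisfies {\rm(K2)} for all $f\in\mathcal E$. Then there is an $H$-invariant $R$ satisfying {\rm(K2)} with $R\cap\mathcal E=R_0$.
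\end{lm}

\begin{proof}
The frames outside $\mathcal E$ are partitioned into sets of the form $HfS_m$. Choose a representative $f$ of each of them and add $Hf$ to $R_0$. The set $\{\pi:f\pi\in Hf\}$ contains $1$, and it differs from $S_m$ because $f$ is not symmetric. For any other frame in $HfS_m$, the set appearing in (K2) is a translate of this one.
\end{proof}

For the trivial group no frame is symmetric. Given $X,Y\in\K_n$ that agree on $X\cap Y$, take the unions of their relations and apply the lemma with $H=1$, letting $\mathcal E$ consist of the frames of $X$ and of $Y$. This gives a strong amalgam. The empty model belongs to $\K_n$, so $\K_n$ is a \fra\ class. Let $\U_n$ be its limit and let $G_n=\aut(\U_n)$.

\begin{lm}\label{LmGn}
The group $G_n$ has depth at most $n$, is $(m-1)$-transitive, and is not universal.
\end{lm}

\begin{proof}
Let $s,t\in W_k$, where $k<n$, lie in a finite submodel of $\U_n$. Add to this submodel a tuple $u$ of $m$ new points, put $(s,t,u)$ into $W_{k+1}$, and complete $R$ by Lemma~\ref{LmComplete}. The extension property now shows that $W(\U_n)$ is full. By (K2), it has no frames symmetric for $G_n$. Lemma~\ref{LmSubbase} gives $\dep G_n\leq n$.

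All relations are empty on sets with fewer than $m$ points, which gives the transitivity. Finally, a countably infinite set with empty relations is a framed model, since it has no frames. Its automorphism group is $S_\infty$, which does not embed into $G_n$ by Corollary~\ref{CorLarge}.
\end{proof}

\subsection{Adding orbits}

To make a group act on $\U_n$, we build a copy of $\U_n$ one orbit at a time. This method was used in~\cite{KS} for free actions of finite groups, and in~\cite{SW} for orbits whose stabilizers are pointwise stabilizers of finite sets.

Let $H$ act by automorphisms on a framed model $X$. Let $A\subs X$ be finite, and let $B=A\cup\{c\}\in\K_n$ extend $A$, with $c\notin X$. Given a subgroup $V\leq H$ of countable index that fixes $A$ pointwise, let $X_V=X\cup Hc$, where $Hc$ is a new orbit with $H_c=V$. Define
$$W_k^{X_V}=W_k^X\cup\bigcup_{h\in H}hW_k^B.$$
These relations are invariant and satisfy (K1). As $c$ is the only point of $B$ in the new orbit, we have:
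\begin{enumerate}
\item[$(\dagger)$] If a tuple $s$ in $B$ involves $c$ and $hs$ lies in $B$, then $h\in V$ and $hs=s$.
\end{enumerate}
The remaining tuples of $B$ lie in $X$, where the relations are already invariant. It follows that $W_k^{X_V}$ induces the original relations on both $X$ and $B$.

\begin{lm}\label{LmOrbit}
If every symmetric frame in $W(X_V)$ lies in $X$, then there is an invariant relation $R$ making $X_V$ a framed model that has $X$ and $B$ as submodels.
\end{lm}

\begin{proof}
For the reasons just given, $R_0=R^X\cup\bigcup_{h\in H}hR^B$ induces the original relations on $X$ and $B$. Apply Lemma~\ref{LmComplete}, letting $\mathcal E$ consist of the frames that lie in $X$ or in a translate of $B$.
\end{proof}

\begin{prop}\label{PropUniform}
Every action of a countable group $H$ on a framed model $X$ extends to an action on a copy of $\U_n$ containing $X$. In particular, $\U_n$ is uniformly homogeneous.
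\end{prop}

\begin{proof}
Take $V=1$ above. By (F3), a symmetric frame involves no point of a free orbit, so Lemma~\ref{LmOrbit} always applies. Use it $\omega$ times, with bookkeeping which ensures that every pair $A\subs B$ arising along the way is eventually treated. The union has the extension property, so it is a copy of $\U_n$.

For the last statement, let $X\subs\U_n$ be finite and $H=\aut(X)$. By homogeneity, the copy just constructed is isomorphic to $\U_n$ over $X$.
\end{proof}

An uncountable group has no countable free orbits. We use a skew tower in their place.

\begin{prop}\label{PropEmbed}
Every non-archimedean group $H$ of depth $\leq n$ embeds topologically into $G_n$.
\end{prop}

\begin{proof}
Fix a fine skew $H$-tower $Y$ of height $n$.

Suppose that $H$ acts on a set $X$ with invariant relations $W_k$ satisfying (K1). Define the \emph{leaves} of the elements of $W(X)$ recursively: a point is its own only leaf, and the leaves of $(s,t,u)$ are those of $s$ and of $t$. Define an invariant subtower $P(X)$ of $W(X)$ by putting $P_0=X$ and letting $(s,t,u)\in W_{k+1}$ belong to $P_{k+1}$ if
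\begin{center}
$s,t\in P_k$, \quad $s\neq t$, \quad and all leaves of $(s,t,u)$ lie in a single $H$-orbit.
\end{center}
Every element of $P(X)$ of positive level has at least two distinct leaves. By (F1), every symmetric frame in $W(X)$ has its values in $P(X)$.

A \emph{labelling} of $X$ is an equivariant morphism $\lambda\colon P(X)\to Y$ that is one-to-one on each $H$-orbit in $X$. If $X$ has a labelling, then $W(X)$ has no symmetric frames, by (F1) and (F2).

We construct a chain of framed models with continuous $H$-actions and labellings. Start with $Y_0$, with empty relations and the identity labelling. Suppose that $X$ and $\lambda$ have been constructed, and let $A\subs X$ and $B=A\cup\{c\}$ be as above. We must choose $V$ and extend $\lambda$ to $X_V$.

Let $Q$ be the set of those elements of $P(X_V)$ of positive level that lie in $B$ and involve $c$. This finite set does not depend on $V$. Indeed, it is determined by the model $B$ and by the partition of $B$ according to $H$-orbits, in which $\{c\}$ is a class. Moreover,
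$$P(X_V)=P(X)\cup Hc\cup HQ.$$
An element $q\in Q$ has at least two leaves, all in one orbit, so $c$ is not among them. Hence both coordinates of $\partial q$ belong to $P(X)\cup Q$. Since $Y$ is full, we can therefore define $\lambda$ on $Q$ by recursion on the level so that it commutes with $\partial$, without yet defining $\lambda(c)$.

Since $Y$ is fine and both actions are continuous, there is $y\in Y_0$ such that $H_y$ fixes $A$ and $\lambda[Q]$ pointwise. Put $V=H_y$ and
$$\lambda(hc)=hy,\qquad\lambda(hq)=h\lambda(q)\qquad(h\in H,\ q\in Q).$$
By $(\dagger)$ and the choice of $y$, this is well defined. It gives an equivariant morphism which is one-to-one on $Hc$, that is, a labelling of $X_V$. So $W(X_V)$ has no symmetric frames, and Lemma~\ref{LmOrbit} turns $X_V$ into a framed model containing $X$ and $B$. The action on it is continuous because $V$ is open.

With the same bookkeeping as before, the union of the chain is a copy of $\U_n$ with a continuous action of $H$. It contains $Y_0$, so the point stabilizers form a neighbourhood base at $1$. Thus $H\to G_n$ is a topological embedding.
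\end{proof}

Lemma~\ref{LmGn} and Proposition~\ref{PropUniform} give part (a) of Theorem~\ref{ThmTwo}. Part (b) follows from Lemma~\ref{LmGn} and Propositions~\ref{PropClosure}(a) and~\ref{PropEmbed}. By (b), both $G_n$ and $L_n$ embed topologically into $G_{n+1}$, so Corollary~\ref{CorLarge} gives (c). A Polish subgroup of a Polish group is closed. Hence the case $n=1$, combined with Corollary~\ref{CorLC}, proves Theorem~\ref{ThmOne}.

\section{Symmetric hulls}

We next show that for $\omega$-categorical structures finite depth is the only reason for the absence of $S_\infty$. The argument is in the spirit of Ehrenfeucht and Mostowski~\cite{EM}, with symmetric frames doing the work of Ramsey's theorem.

\begin{tw}\label{ThmDichotomy}
Let $M$ be a countable $\omega$-categorical structure. Then $S_\infty$ embeds into $G=\aut(M)$ if and only if $\dep G=\infty$.
\end{tw}

\begin{proof}
One implication is in Corollary~\ref{CorLarge}. Assume that $\dep G=\infty$.

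We define $G$-invariant sets $X_k$ of tuples from $M$, starting with $X_0=M$. Given $X_k$, let $r_k$ be the number of $G$-orbits on $X_k\times X_k\times M$. Let $X_{k+1}$ consist of all $(s,t,u)$ such that $s,t\in X_k$ and $u\in M^{r_k}$ meets every orbit of $G_s\cap G_t$ on $M$. By the Ryll-Nardzewski theorem, $r_k$ is finite and each $X_k$ is definable without parameters. For each formula $\varphi$, the theory of $M$ contains the sentence
\begin{equation}\label{EqWitness}
\forall (s,t,u)\in X_{k+1}\ \Bigl(\exists x\,\varphi(x,s)\to\bigvee_{i<r_k}\varphi(u_i,s)\Bigr).
\end{equation}
With $\partial(s,t,u)=(s,t)$, each $(X_0,\dots,X_n)$ is a full tower on which $G$ acts continuously. By Lemma~\ref{LmSubbase} it is not skew, so it has a symmetric frame $f_n$.

For each $k$ and each $w\in\Omega_k(\omega)$, introduce a tuple $c_w$ of new constants, of the same length as the members of $X_k$. Add the following axioms to the theory of $M$.
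\begin{enumerate}[itemsep=0pt]
\item[(H1)] $c_w\in X_k$ for $w\in\Omega_k(\omega)$, and $c_{(v,w)}$ begins with $(c_v,c_w)$.
\item[(H2)] $c_a\neq c_b$ for distinct letters $a,b$.
\item[(H3)] $\varphi(c_{w_1},\dots,c_{w_j})\leftrightarrow\varphi(c_{\pi w_1},\dots,c_{\pi w_j})$ for all words $w_1,\dots,w_j$, all $\pi\in S_\infty$ and all formulas $\varphi$ of the original signature.
\end{enumerate}
For large $n$, a given finite set of these axioms mentions only words over $m_n$ of level $\leq n$. In each of its instances of (H3) we may then replace $\pi$ by an element of $S_{m_n}$. So this finite set is satisfied in $M$ by $c_w=f_n(w)$. By compactness, the whole theory has a model $M^*$. Let $N\subs M^*$ be the set of all entries of the tuples $c_w$.

Any two words are subwords of a third one. So by (H1), each finite subset of $N$ is contained in a single $c_w$. Choose $w'\neq w$ of the same level and apply (\ref{EqWitness}) to $c_{(w,w')}$. This shows that $N$ passes the Tarski--Vaught test. Thus $N$ is a countable elementary submodel of $M^*$, and therefore $N\cong M$.

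By (H3), for each $\pi\in S_\infty$ the entrywise assignment $c_w\mapsto c_{\pi w}$ is a well-defined automorphism of $N$. We obtain a homomorphism $S_\infty\to\aut(N)$, which is one-to-one by (H2).
\end{proof}

Together with Proposition~\ref{PropEmbed}, this gives part (d) and completes the proof of Theorem~\ref{ThmTwo}.

Now let $L=\prod_{n\in\omega}L_n$, a non-archimedean cli Polish group. If $L$ embeds abstractly into $\aut(M)$ with $M$ $\omega$-categorical, then $\aut(M)$ has infinite depth by Corollary~\ref{CorLarge}, so it contains $S_\infty$. Suppose that $S_\infty$ embeds into $L$. Then one of the coordinate homomorphisms $S_\infty\to L_n$ is non-trivial on $\Alt(\omega)$. Every non-trivial normal subgroup of $S_\infty$ contains $\Alt(\omega)$, so this homomorphism is one-to-one, contrary to Corollary~\ref{CorLarge}. Theorem~\ref{ThmThree} follows.

\section{Non-split covers}\label{SecCovers}

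The relation $R$ breaks the symmetry of a frame at the price of a large arity. We now reach the same goal with unary functions, by attaching to each frame a finite set to which the action of $S_m$ cannot be lifted. A non-split extension plays a similar role in the six-element example of~\cite{KK}. We also use a generic graph to make one sort control the others, an idea taken from the mixed sums of~\cite{KS}.

\begin{tw}\label{ThmBinary}
Let $H$ be a non-archimedean group of finite depth. There is a \fra\ limit $\bB$, in a signature consisting of finitely many binary relation symbols, such that $\aut(\bB)$ is not universal and $H$ embeds topologically into it.
\end{tw}

\begin{proof}
Fix a fine skew $H$-tower $Y$ of height $n$. Let $m=m_n$, and let $\theta\colon\Gamma\to S_m$ be given by Lemma~\ref{LmGamma}.

\paragraph{Step 1: A tower with a graph.}
Define an $H$-tower $T$ and a morphism $\lambda\colon T\to Y$ as follows. Let $T_0=Y_0\times\omega$, with $H$ acting trivially on $\omega$ and $\lambda(y,i)=y$. Let
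$$T_{k+1}=\{(s,t,y,u)\in T_k\times T_k\times Y_{k+1}\times T_0:\partial y=(\lambda(s),\lambda(t))\},$$
with $\partial(s,t,y,u)=(s,t)$ and $\lambda(s,t,y,u)=y$. The map $\lambda$ is one-to-one on each orbit in $T_0$, so $T$ is a fine skew tower by (F1) and (F2).

By a \emph{cell} we mean either $T_0$ or a set $\partial^{-1}(s,t)$ with $s,t\in T_k$, $k<n$. Given a cell and a finite subset of $T$, the cell contains a point whose orbit misses this subset and whose stabilizer fixes it pointwise. To find one, take $(y,i)\in T_0$ with $H_y$ small and $i$ large, and use it as the point itself or as its last coordinate.

We claim that there is an $H$-invariant graph on $T$ with the following property.
\begin{enumerate}
\item[(E)] For every cell $F$ and all finite $A'\subs A\subs T$, some $z\in F\setminus A$ has $A'$ as its set of neighbours in $A$.
\end{enumerate}
Enumerate the requirements as $(F_j,A'_j,A_j)$, $j\in\omega$. Choose $z_j\in F_j$ whose stabilizer fixes $A_j$ pointwise and whose orbit misses $A_0\cup\dots\cup A_j\cup\{z_i:i<j\}$. The edges are the pairs $\{hz_j,ha\}$ with $j\in\omega$, $h\in H$, $a\in A'_j$. By the choice of orbits, an edge between $z_j$ and a point of $A_j$ can come only from the index $j$ and an element $h$ fixing $z_j$. Such an $h$ fixes $A_j$ pointwise. This proves (E).

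\paragraph{Step 2: The cover.}
Let $f$ be a frame in $T$. Consider the open subgroup $N=\{h\in H:hf\in fS_m\}$ and the homomorphism $\alpha\colon N\to S_m$ given by $hf=f\alpha(h)$. Its image is a proper subgroup, because $f$ is not symmetric. Composing $\alpha$ with a section of $\theta$ over this image, we get a homomorphism $\tilde\alpha\colon N\to\Gamma$ with open kernel and $\theta\tilde\alpha=\alpha$. Let $C_f$ be the quotient of $H\times\Gamma$ by the identifications
$$(hh',\gamma)\sim(h,\tilde\alpha(h')\gamma)\qquad(h'\in N),$$
and put $\beta[h,\gamma]=hf\theta(\gamma)$. This is well defined, and $C_f/\Gamma$ is naturally identified with $H/N$.

Let $C$ be the disjoint union of the sets $C_f$, for one $f$ from each set $HfS_m$. Then $C$ is countable, $H$ acts continuously on it from the left, and $\Gamma$ acts freely on it from the right. The two actions commute, and
$$\beta(hc\gamma)=h\beta(c)\theta(\gamma).$$
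Moreover, $\beta$ maps $C$ onto the set of frames in $T$ and induces a bijection between the $\Gamma$-orbits in $C$ and the $S_m$-orbits of frames.

Let $\bB'$ be the following structure on $T\cup C$. Its relations are the unary predicates $T_0,\dots,T_n,C$ and the graph. Its functions are the two coordinates of $\partial$, the maps $c\mapsto c\gamma$ for $\gamma\in\Gamma$, and the maps $c\mapsto\beta(c)(w)$ for words $w$ over $m$ of level $\leq n$. Each function is extended by the identity outside its natural domain. The group $H$ acts continuously on $\bB'$ and $T$ is fine, so $H$ embeds topologically into $\aut(\bB')$.

\paragraph{Step 3: Homogeneity.}
Let $p$ be an isomorphism between finite substructures of $\bB'$. Its restriction to $T$ extends to an automorphism $g$ of the tower with its graph. This follows from (E) by the back-and-forth method, where we add a point $z$ only after the coordinates of $\partial z$.

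The map $g$ permutes the $S_m$-orbits of frames, and hence the $\Gamma$-orbits in $C$, compatibly with $p$. In each $\Gamma$-orbit outside the domain of $p$ choose a point $c$. Choose $c'$ with $\beta(c')=g\beta(c)$, and send $c\gamma$ to $c'\gamma$ for all $\gamma\in\Gamma$. Together with $g$ and $p$, this is an automorphism of $\bB'$. So $\bB'$ is homogeneous.

The signature of $\bB'$ is finite and its $2$-generated substructures have bounded size. Hence $\aut(\bB')$ has finitely many orbits on pairs. Let $\bB$ be the structure on $T\cup C$ whose relations are these orbits. Then $\aut(\bB)=\aut(\bB')$. Every atomic formula of $\bB'$ has at most two variables, so it is preserved by partial isomorphisms of $\bB$. Thus a finite partial isomorphism of $\bB$ extends to an isomorphism between finite substructures of $\bB'$, and then to an automorphism. So $\bB$ is homogeneous.

\paragraph{Step 4: Non-universality.}
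By (E), there is an infinite set without edges in $T_0$. All pairs of distinct points from this set lie in one orbit, so as a submodel of $\bB$ it has automorphism group $S_\infty$. It remains to show that $S_\infty$ cannot act faithfully on $\bB'$.

By (E), an automorphism that fixes $T_0$ pointwise fixes all of $T$. It then preserves each $\Gamma$-orbit in $C$ and commutes with $\Gamma$, so its order divides $|\Gamma|$. Therefore, if $\Sym(\Delta)\cong S_\infty$ acts faithfully on $\bB'$, then $\Alt(\Delta)$ moves a point of $T_0$. Proposition~\ref{PropFrame} now gives a frame $f$ and a homomorphism $\rho\colon S_m\to\aut(\bB')$ with $\rho(\pi)f=f\pi$.

Choose $c\in C$ with $\beta(c)=f$. Since $\beta(\rho(\pi)c)=f\pi$, there is a unique $\sigma(\pi)\in\Gamma$ with $\rho(\pi)c=c\,\sigma(\pi)$, and it satisfies $\theta\sigma(\pi)=\pi$. Finally,
$$c\,\sigma(\pi\pi')=\rho(\pi)\bigl(c\,\sigma(\pi')\bigr)=c\,\sigma(\pi)\sigma(\pi').$$
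So $\sigma$ is a section of $\theta$ over $S_m$, contrary to the choice of $\theta$.
\end{proof}

We finish with Theorem~\ref{ThmFour}. Each of (ii) and (iii) implies (i). A non-universal automorphism group contains no copy of $S_\infty$, so (i) implies (iv) by Theorem~\ref{ThmDichotomy} and Proposition~\ref{PropClosure}(a). If (iv) holds, then all members of $\mathcal H$ embed topologically into a single $G_n$, which gives (ii). Theorem~\ref{ThmBinary} applied to this $G_n$ gives (iii). The abstract version follows in the same way, because a group that embeds abstractly into a group of depth $\leq n$ inherits from it a topology of depth $\leq n$.

\end{document}
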